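\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathsf{m}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\opt}{\mathsf{opt}}

\title{A short proof of the 2-approximation for robust mincut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the robust mincut problem one of several terminals will have to be separated from a root. Edges may be cut cheaply before the terminal is known, or at an inflated price afterwards, and the goal is a small total cost in the worst case.

Polishchuk and Sysikaski showed that thresholding gives a 2-approximation. Their analysis extracts a laminar family of mincuts from a Gomory-Hu tree and runs an induction over its maximal sets. We replace both steps by a single double count, which uses no structural property of minimum cuts. The same count gives a 2-approximation for stochastic mincut.
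\end{abstract}

\noindent{\bf Keywords:} Approximation algorithms, Demand-robust optimization, Minimum cut

\section{Introduction}
A planner in a two-stage problem has a list of possible \emph{demands}, and will learn tomorrow which one must be met. Resources can be bought today, in the \emph{first stage}, at their listed prices. Whatever is still missing tomorrow is bought in the \emph{second stage}, when all prices have grown by a factor $\lambda>1$. In the \emph{demand-robust} model a plan is judged by its total cost under the demand that is worst for it.

When the demands ask for cuts, the difficulty is that one edge bought today may help many demands a little without meeting any of them. It is known that a planner who meets some demands completely today, and counts on no help for the others, loses only a factor of 2. This note gives a short reason why.

\subsection*{Related work}
Dhamdhere et al.~\cite{dgrs} introduced the model and gave a logarithmic approximation for robust mincut. Three ideas from the literature are relevant to us.

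\noindent\emph{Thresholding. } Golovin, Goyal and Ravi~\cite{ggr} proposed to cut off, in the first stage, the terminals whose individual mincuts exceed a threshold, and proved the ratio $1+\sqrt2$. Polishchuk and Sysikaski~\cite{ps} lowered the ratio to 2. The joint journal paper~\cite{journal} has the same ratio and adds a 4-approximation for the stochastic version.\footnote{Our comparison of proofs is with \cite{ps}. For \cite{journal} we rely on its abstract and on the account in~\cite{hrs}.}

\noindent\emph{Gomory-Hu trees. } The analyses in \cite{ggr,ps} charge the first-stage cost to disjoint vertex sets taken from a Gomory-Hu tree. This tree also underlies the later analyses for scenarios with $k$ terminals~\cite{gnr} and for more than two stages~\cite{gnv}.

\noindent\emph{Isolating cuts. } In their work on multiway cut, Dahlhaus et al.~\cite{multiway} observed that the cheapest cuts isolating the individual terminals have total capacity at most twice that of any multiway cut. The reason is that an edge borders at most two components. The double count below is theirs; we apply it to a multiway cut built greedily from the optimal two-stage solution.

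\subsection*{Our contributions}
Section~\ref{sec:mincut} proves the main theorem of~\cite{ps}, the 2-approximation for robust mincut. The algorithm is that of~\cite{ggr,ps}. What is new is the proof of the first-stage bound (Lemma~\ref{lem:main}), which needs neither laminarity nor an inductive estimate. Apart from polynomial-time computation of minimum cuts, the section uses no outside result. As a by-product, the ratio for stochastic mincut drops from 4 to 2; we have not seen this stated before.

The other result of~\cite{ps}, a $(\gamma+2)$-approximation for robust shortest path, is independent of the first and already has a simple proof. For completeness, Section~\ref{sec:sp} gives that proof in condensed form; we claim no new idea there.

\section{Demand-robust mincut}\label{sec:mincut}
We are given an undirected graph $G=(V,E)$ with positive edge capacities $C$, a root $r\in V$, terminals $T\subseteq V\setminus\{r\}$, and the inflation factor $\lambda$. The capacity $C(F)$ of an edge set $F$ is the sum of the capacities of its edges. For $U\subseteq T$, an \emph{$r$-$U$ cut} is an edge set whose deletion disconnects every vertex of $U$ from $r$. Let $\m(U)$ be any minimum such cut and $C(U)$ its capacity; we write $C(t)$ for $C(\{t\})$. For $F\subseteq E$ and $t\in T$, let $\m_F(t)$ be any cheapest edge set that together with $F$ forms an $r$-$t$ cut, and let $C_F(t)$ be its capacity.

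The task is to choose first-stage edges $E_I\subseteq E$ so as to minimize
\[C(E_I)+\lambda\max_{t\in T}C_{E_I}(t).\]

\paragraph{Notation} Fix an optimal solution $E_I^*$ and put $C_{II}^*=\max_{t\in T}C_{E_I^*}(t)$, so that the optimal cost is $\opt=C(E_I^*)+\lambda C_{II}^*$. The \emph{boundary} $\partial P$ of $P\subseteq V$ consists of the edges between $P$ and $V\setminus P$. A maximum over the empty set is 0.

\subsection{Thresholding}
If we buy $\m(U)$ in the first stage, then a terminal in $U$ needs nothing more, and any other terminal $t$ needs capacity at most $C(t)$. So the solution $\m(U)$ costs at most
\begin{equation}\label{eq:score}
C(U)+\lambda\max_{t\in T\setminus U}C(t).
\end{equation}
The algorithm sorts the terminals by non-increasing $C(t)$, finds the prefix $U$ of this order (possibly empty) that minimizes~\eqref{eq:score}, and returns $\m(U)$. This takes $2|T|$ mincut computations: one for each terminal, and one for each nonempty prefix, with the prefix contracted to a vertex.

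One of the prefixes is
\[U^*=\{t\in T: C(t)>2C_{II}^*\}.\]
For it, the second term of~\eqref{eq:score} is at most $2\lambda C_{II}^*$. It remains to show that $C(U^*)\le2C(E_I^*)$.

\paragraph{The analysis of \cite{ps}} Polishchuk and Sysikaski choose the optimum's second-stage cuts so that their terminal sides form a laminar family, and keep the maximal sides. They add these sides one at a time, comparing the boundary of the union with the edges of $E_I^*$ that touch the union; each step tracks four classes of edges. We let the cuts cross as they please, and look at the connected components they leave behind.

\subsection{Counting each edge twice}
\begin{lemma}\label{lem:main}
Let $F\subseteq E$ and $U\subseteq T$. If $C(t)\ge2C_F(t)$ for every $t\in U$, then $C(U)\le2C(F)$.
\end{lemma}
\begin{proof}
Delete $F$ from $G$. Then, as long as some $t\in U$ is still connected to $r$, pick such a $t$ and disconnect it by deleting $\m_F(t)$. Let $t_1,\dots,t_k$ be the terminals picked, in order. They end up in different components, because $t_i$ was cut off from $r$ while $t_{i+1},\dots,t_k$ were still connected to $r$.

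Let $K_0,K_1,\dots,K_k$ be the final components of $r,t_1,\dots,t_k$. In the original graph, $\partial K_0$ is an $r$-$U$ cut and $\partial K_i$ is an $r$-$t_i$ cut for $i\ge1$. These boundaries contain only deleted edges, and an edge lies in at most two of them. Hence
\[
C(U)+\sum_{i=1}^kC(t_i)\quad\le\quad\sum_{i=0}^kC(\partial K_i)\quad\le\quad2C(F)+2\sum_{i=1}^kC_F(t_i).
\]
Since $C(t_i)\ge2C_F(t_i)$ for each $i$, the claim follows.
\end{proof}

Every $t\in U^*$ has $C(t)>2C_{II}^*\ge2C_{E_I^*}(t)$, so the lemma with $F=E_I^*$ gives $C(U^*)\le2C(E_I^*)$. The value of~\eqref{eq:score} at $U^*$, and with it the cost of the algorithm's output, is therefore at most $2C(E_I^*)+2\lambda C_{II}^*=2\,\opt$. We have proved:

\begin{theorem}[Polishchuk and Sysikaski~\cite{ps}]\label{thm:mincut}
Robust mincut can be approximated within a factor of 2 in polynomial time.
\end{theorem}

\subsection{Stochastic mincut}
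The lemma does not refer to the objective function, so it applies to other objectives too. In \emph{stochastic} mincut, terminal $t$ is demanded with probability $p_t$ and has its own inflation factor $\lambda_t$. With $q_t=p_t\lambda_t$, the cost to be minimized is $C(E_I)+\sum_{t\in T}q_tC_{E_I}(t)$.

As in~\cite{journal} (see also~\cite{hrs}), we charge the full price $C(t)$ for each terminal that the first stage does not cut off. That is, for $P\subseteq V\setminus\{r\}$ we bound the cost of the solution $\partial P$ by
\begin{equation}\label{eq:stoch}
C(\partial P)+\sum_{t\in T\setminus P}q_tC(t).
\end{equation}
This bound can be minimized exactly. Add a vertex $s$ and join it to each terminal $t$ by an edge of capacity $q_tC(t)$. Then~\eqref{eq:stoch} is the capacity of the boundary of $P\cup\{s\}$ in the new graph, so a minimum $r$-$s$ cut yields the best $P$.

Now let $F$ be an optimal solution, let $U=\{t\in T:C(t)\ge2C_F(t)\}$, and let $P\supseteq U$ be the set of vertices that $\m(U)$ disconnects from $r$. Since $\partial P\subseteq\m(U)$, Lemma~\ref{lem:main} gives $C(\partial P)\le2C(F)$. Each $t\in T\setminus P$ has $C(t)<2C_F(t)$. So for this $P$ the value of~\eqref{eq:stoch} is at most twice the cost of $F$:

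\begin{corollary}
Stochastic mincut can be approximated within a factor of 2 using $|T|+1$ mincut computations.
\end{corollary}

\section{Demand-robust shortest path}\label{sec:sp}
Here the edges have lengths $w$, and the demanded terminal has to be connected to $r$; we assume that $G$ is connected. A solution $E_I\subseteq E$ costs $w(E_I)$ plus $\lambda$ times the largest distance from $r$ to a terminal when the edges of $E_I$ have length zero. Again $\opt$ is the optimal cost. Let $\St(S)$ be the length of a shortest tree in $G$ containing the vertex set $S$. The algorithm and the argument below are from~\cite{ps}.

\subsection{Algorithm}
Start with $S=\{r\}$. Repeat $\min(\lfloor\lambda\rfloor,|T|)$ times: add to $S$ a terminal of $T\setminus S$ that is farthest from $S$. Return a $\gamma$-approximate Steiner tree on $S$.

\subsection{Approximation ratio}
Let $d$ be the largest distance from a terminal to the final set $S$. The output costs at most $\gamma\,\St(S)+\lambda d$.

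The optimum's first-stage edges, together with its second-stage edges for the at most $\lambda$ terminals in $S$, connect $S$. Thus $\St(S)\le\opt$.

Next, $\lambda d\le2\,\St(S)$. We may assume $d>0$. Then some terminal was left out, so $|S|=\lfloor\lambda\rfloor+1\ge\max(\lambda,2)$. Distances to $S$ only shrink as $S$ grows, so each terminal of $S$ was at distance at least $d$ from the vertices added before it, including $r$. A closed walk around a shortest tree on $S$ has length $2\,\St(S)$ and splits into $|S|$ walks between distinct vertices of $S$. Hence $2\,\St(S)\ge|S|d\ge\lambda d$.

The output therefore costs at most $(\gamma+2)\,\St(S)\le(\gamma+2)\,\opt$:

\begin{theorem}[Polishchuk and Sysikaski~\cite{ps}]
On any class of graphs, a $\gamma$-approximation for Steiner tree yields a $(\gamma+2)$-approximation for robust shortest path.
\end{theorem}

Byrka et al.~\cite{bgrs} approximate Steiner tree in general graphs within $\ln4+\varepsilon<1.39$ in polynomial time, which gives the ratio $3.39$.

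\subsection{Running time}
Each farthest terminal is found by one run of Dijkstra's algorithm, in $O(|E|+|V|\log|V|)$ time. Mehlhorn's algorithm~\cite{mehlhorn} builds a 2-approximate Steiner tree within the same bound. With it, the ratio is 4 and the total time is $O(\min(\lambda,|T|)(|E|+|V|\log|V|))$, as in~\cite{ps}.

\end{document}
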